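\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Weak and viscosity solutions via truncated kernels]{Weak and viscosity solutions of fractional non-homogeneous problems: a short proof via truncated kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional $p$-Laplacian, viscosity solutions, weak solutions, infimal convolution, non-homogeneous problems.}

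\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Barrios and Medina that bounded viscosity supersolutions of $(-\Delta)^s_pu=f(x,u,D^p_su)$ are weak supersolutions. One argument covers every $1<p<+\infty$, and it never differentiates the infimal convolution. Of the hypotheses on $f$, only continuity and the growth condition are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the relation between viscosity and weak solutions of
\begin{equation}\label{problem}
(-\Delta)^s_pu=f(x,u,D^p_su)\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $0<s<1$ and $1<p<+\infty$. With $J(t):=|t|^{p-2}t$, the fractional $p$-Laplacian and the nonlocal gradient term are
\begin{equation}\label{operators}
(-\Delta)^s_pu(x):=\pv\int_{\R^n}\frac{J(u(x)-u(y))}{|x-y|^{n+sp}}\,dy,\qquad
D^p_su(x):=\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy.
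\end{equation}

The local model is $-\Delta_pu=f(x,u,\nabla u)$. There the two notions were shown to agree in \cite{JLM} when $f\equiv0$. Julin and Juutinen \cite{JJ} found a direct proof by infimal convolution, which Medina and Ochoa \cite{MO} extended to general $f$.

In the nonlocal setting the case $f\equiv 0$ was settled in \cite{KKL}, using the potential theory of \cite{KKP}. Problem \eqref{problem} was treated by Barrios and Medina \cite{BM}. Later work covers Orlicz growth \cite{BDO}, double phase and mixed operators \cite{GLZ,LG}, the Heisenberg group \cite{MT} and parabolic equations \cite{JSU,XZ}. Our purpose is to give a simpler proof of the main result of \cite{BM}, in the following form. Throughout, $p':=p/(p-1)$.

\begin{theorem}\label{ViscToWeak}
Let $1<p<+\infty$, and let $f:\Omega\times\R\times[0,+\infty)\to\R$ be continuous with
\begin{equation}\label{growth}
|f(x,t,\eta)|\leq\gamma(|t|)\,\eta^{1/p'}+\phi(x),
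\end{equation}
where $\gamma\geq0$ is continuous and $\phi\in L^\infty_{loc}(\Omega)$. If $u$ is bounded and lower semicontinuous in $\R^n$ and is a viscosity supersolution of \eqref{problem}, then $u$ is a weak supersolution of \eqref{problem}.
\end{theorem}

This contains \cite[Theorem 1.1]{BM}, where $f$ is also required to be uniformly continuous, non-increasing in $t$ and Lipschitz in $\eta$ (see Remark \ref{conventions} for the conventions). Passing to $-u$ and $-f(x,-t,\eta)$ gives the statement for subsolutions.

The proof in \cite{BM} has four stages. The infimal convolution of $u$ is shown to be a viscosity supersolution of a perturbed equation. Alexandrov's theorem turns this into an inequality almost everywhere. That inequality is converted into a weak one by mollification, with a further regularization of the kernel when $p\leq\frac2{2-s}$. Finally, a Caccioppoli estimate and a compactness argument allow one to pass to the limit. Most of the work lies in the third stage, and comes from evaluating a singular integral on a function that is only semiconcave.

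We never evaluate that integral. Instead we apply the definition of viscosity supersolution once, to $u$ itself, at the point where the infimal convolution is attained. The test function is the penalization in a small ball and a translate of the infimal convolution outside it. The ball contributes an explicit error, and what remains is an inequality for a \emph{truncated} operator, valid at every point (Lemma \ref{pointwise}). This replaces the first three stages: for a truncated kernel, integration by parts is Fubini's theorem, and any bounded function with compact support is a legitimate test function. We then remove the truncation and the convolution in a single limit. One inequality (Proposition \ref{Caccioppoli}) gives both the energy bound and the strong convergence.

Several ingredients are borrowed. The infimal convolution with a high power is from \cite{JJ}. Gluing test functions across a small ball, and translating them to the minimizing point, are standard for nonlocal equations \cite{BI,CS}. Lemma \ref{ball} is an explicit special case of the estimates in \cite[Lemmas 3.6 and 3.7]{KKL}. Testing with cut-offs of $\sup u$ minus the approximation, and of $u$ minus the approximation, is the device used in \cite{MO,BM}. The closest arguments we know are \cite[Lemma 3.5]{BM} and that of Xue and Zhang \cite{XZ}. Both use the minimizing point to bound regularized or truncated operators from below, but they still obtain the equation at points of differentiability of the convolution. What appears to be new here is to obtain the equation itself in truncated form, and to keep the truncation until the end.

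Lemma \ref{ball} also yields the converse, \cite[Theorem 1.3]{BM}. As in that paper, it is conditional on a comparison principle property, of which we need only the following case.

\begin{definition}
A weak supersolution $u$ satisfies (CPP) if the following holds for every ball $B\Subset\Omega$. Whenever $v$ is a weak subsolution of \eqref{problem} in $B$, of class $C^2$ near $\overline B$, and $v\leq u$ a.e.\ in $\R^n\setminus B$, then $v\leq u$ a.e.\ in $B$.
\end{definition}

\begin{theorem}\label{WeakToVisc}
Let $1<p<+\infty$ and let $f$ be continuous. A weak supersolution of \eqref{problem} that is continuous in $\Omega$ and satisfies (CPP) is a viscosity supersolution.
\end{theorem}

The proof of Theorem \ref{ViscToWeak} applies verbatim when $|x-y|^{-n-sp}$ is replaced by $k(x-y)$, with $k$ measurable, even and comparable to $|z|^{-n-sp}$.

Section 2 contains the definitions and two estimates. Theorem \ref{ViscToWeak} is proved in Section 3 and Theorem \ref{WeakToVisc} in Section 4. The letter $C$ stands for positive constants whose value may vary.

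\section{Preliminaries}

\subsection{Notions of solutions}
For $v:\R^n\to\R$ we write
$$[v](x,y):=v(x)-v(y),\qquad \av{v}(x,y):=\frac{v(x)+v(y)}2,\qquad d\mu:=\frac{dx\,dy}{|x-y|^{n+sp}}.$$
The space $W^{s,p}_{loc}(\Omega)$ consists of those $v\in L^p_{loc}(\Omega)$ with $[v]\in L^p(K\times K,\mu)$ for every compact $K\subset\Omega$. The space $L^{p-1}_{sp}(\R^n)$ consists of the measurable $v$ with $\int_{\R^n}|v|^{p-1}(1+|x|)^{-n-sp}dx<\infty$. Double integrals are taken over $\R^n\times\R^n$.

\begin{definition}\label{defWeak}
A function $u\in W^{s,p}_{loc}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ is a weak supersolution of \eqref{problem} if $f(\cdot,u,D^p_su)\in L^1_{loc}(\Omega)$ and
\begin{equation}\label{weak}
\frac12\iint J([u])\,[\varphi]\,d\mu\geq\int_\Omega f(x,u,D^p_su)\,\varphi\,dx
\qquad\text{for all }0\leq\varphi\in C_0^\infty(\Omega).
\end{equation}
Weak subsolutions satisfy the opposite inequality.
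\end{definition}

\begin{definition}\label{defVisc}
Let $u\in L^{p-1}_{sp}(\R^n)$ be real valued and lower semicontinuous in $\Omega$. A test function for $u$ at $x_0\in\Omega$ is a function $\psi\in L^{p-1}_{sp}(\R^n)$, of class $C^2$ near $x_0$, such that
$$\psi(x_0)=u(x_0),\qquad \psi\leq u\ \text{ in }\R^n,\qquad D^p_s\psi(x_0)<\infty.$$
If $p\leq\frac2{2-s}$ and $\nabla\psi(x_0)=0$, we also require that, for some $\beta>sp'$ and all $y$ near $x_0$,
\begin{equation}\label{flat}
|\nabla\psi(y)|\geq C^{-1}|y-x_0|^{\beta-1},\qquad |D^2\psi(y)|\leq C|y-x_0|^{\beta-2}.
\end{equation}
We call $u$ a viscosity supersolution of \eqref{problem} if, for all such $x_0$ and $\psi$,
$$(-\Delta)^s_p\psi(x_0)\geq f\big(x_0,u(x_0),D^p_s\psi(x_0)\big).$$
\end{definition}

This is \cite[Definition 2.2]{BM} for real valued $u$, with the finiteness of $D^p_s\psi(x_0)$ made explicit. Condition \eqref{flat} says that $x_0$ is an isolated critical point and that $\psi$ belongs to the class $C^2_\beta$ of \cite{KKL} in a small ball. Note that $p\leq\frac2{2-s}$ is equivalent to $sp'\geq2$.

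\begin{remark}\label{conventions}
As in \cite[Lemmas 3.1 and 3.3]{BM}, boundedness of $u$ is meant at every point. Definition \ref{defWeak} differs from the one printed in \cite{BM} in two respects, and both are necessary.

First, the normalization \eqref{operators} forces the factor $\frac12$; see \eqref{parts} below.

Second, \cite{BM} writes $W^{s,p}(\Omega)$, although the estimates there are interior ones, and the global space is false in general. Let $sp>1$, $\Omega=(0,1)^n$ and $u=\min\{(x_n)_+^{s-1/p},1\}$. Then $u=\Phi(w)$ with $\Phi$ concave and non-decreasing, where $w=(x_n)_+^s$ solves $(-\Delta)^s_pw=0$ pointwise in $\{x_n>0\}$ \cite[Section 3]{IMS}. Since $[u](x,y)\geq\Phi'(w(x))[w](x,y)$ for $x\in\Omega$, the function $u$ is a viscosity supersolution with $f\equiv0$. However, $u\notin W^{s,p}(\Omega)$, by scaling.
\end{remark}

\subsection{Auxiliary results}
For $\delta>0$, let $\cL_\delta v(x)$ and $\cD_\delta v(x)$ be the two integrals in \eqref{operators}, for the function $v$, restricted to $|x-y|\geq\delta$. Let $\mu_\delta$ be the restriction of $\mu$ to $\{|x-y|\geq\delta\}$. If $v\in L^{p-1}_{sp}(\R^n)$ and $\varphi$ is bounded and measurable with compact support, then Fubini's theorem and the symmetry of $\mu_\delta$ give
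\begin{equation}\label{parts}
\int_{\R^n}\varphi\,\cL_\delta v\,dx=\frac12\iint J([v])\,[\varphi]\,d\mu_\delta .
\end{equation}

The only principal value that we have to estimate is the following one.

\begin{lemma}\label{ball}
Let $q\geq2$ with $q>sp'$, and set $h_a(z):=|a+z|^q-|a|^q$. There are $C_0,\kappa>0$ such that, for all $|a|\leq1$ and $0<\delta\leq1$,
$$\bigg|\pv\int_{B_\delta(0)}\frac{J(h_a(z))}{|z|^{n+sp}}\,dz\bigg|+\int_{B_\delta(0)}\frac{|h_a(z)|^p}{|z|^{n+sp}}\,dz\leq C_0\,\delta^\kappa .$$
\end{lemma}

\begin{proof}
Put $m:=\min\{p,q(p-1)\}$ and $\kappa:=m-sp>0$. The second integral is at most $C\delta^{p-sp}\leq C\delta^\kappa$, because $|h_a(z)|\leq C|z|$. In the first we may subtract the odd function $J(\ell(z))$ from the numerator, where $\ell(z):=\nabla h_a(0)\cdot z$.

If $|z|\geq|a|$, then $|h_a|+|\ell|\leq C|z|^q$, and so $|J(h_a)-J(\ell)|\leq C|z|^m$.

If $|z|<|a|$, let $\vartheta$ be the angle between $a$ and $z$. Then
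$$|h_a-\ell|\leq C|a|^{q-2}|z|^2,\qquad |a|^{q-1}|z||\cos\vartheta|\leq|h_a|+|\ell|\leq C|a|^{q-1}|z|.$$
We use the elementary inequality $|J(b)-J(c)|\leq C(|b|+|c|)^{p-2}|b-c|$, which by homogeneity reduces to the case $|b|\leq c=1$. It gives
$$|J(h_a)-J(\ell)|\leq C|a|^{q(p-1)}\Big(\frac{|z|}{|a|}\Big)^{p}\big(1+|\cos\vartheta|^{p-2}\big)\leq C|z|^m\big(1+|\cos\vartheta|^{p-2}\big).$$
Since $p-2>-1$, the angular factor is integrable on the sphere. Integrating in polar coordinates, we find that the principal value exists and is at most $C\delta^{m-sp}$ in absolute value.
\end{proof}

Next we compare the energy of a supersolution of the truncated problem with that of any larger function. Given $\xi\in C_0^\infty(\Omega)$ with $0\leq\xi\leq1$, define
$$N_\delta(v)^p:=\int_{\R^n}\xi^p\,\cD_\delta v\,dx=\iint\av{\xi^p}\,|[v]|^p\,d\mu_\delta,
\qquad \|w\|_\xi^p:=\int_{\R^n}|w|^p\,(\xi^p+D^p_s\xi)\,dx .$$
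The weight $\xi^p+D^p_s\xi$ is integrable in $\R^n$, since $\xi$ is Lipschitz with compact support.

\begin{prop}\label{Caccioppoli}
Let $v\leq V$ be bounded measurable functions in $\R^n$, and suppose that
\begin{equation}\label{lower}
\cL_\delta v\geq-\Lambda\big(1+(\cD_\delta v)^{1/p'}\big)\quad\text{in }\supp\xi
\end{equation}
for some $\Lambda>0$. Then, with $C$ depending only on $p$, $\Lambda$ and $\xi$,
\begin{equation}\label{energy}
N_\delta(v)^p\leq N_\delta(v)^{p-1}N_\delta(V)+C\big(1+N_\delta(v)^{p-1}\big)\|V-v\|_\xi .
\end{equation}
\end{prop}

\begin{proof}
Let $w:=V-v\geq0$. We take $\varphi=\xi^pw$ in \eqref{parts} and use the product rule $[\xi^pw]=\av{\xi^p}[w]+\av{w}[\xi^p]$ to get
$$N_\delta(v)^p=\iint\av{\xi^p}J([v])[V]\,d\mu_\delta+\iint J([v])\av{w}[\xi^p]\,d\mu_\delta-2\int_{\R^n}\xi^pw\,\cL_\delta v\,dx.$$
All the integrals converge absolutely. We bound the three terms by H\"older's inequality.

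The first is at most $N_\delta(v)^{p-1}N_\delta(V)$.

For the second, note that $|[\xi^p]|\leq2p\av{\xi^p}^{1/p'}|[\xi]|$ and $\av{w}^p\leq\av{w^p}$. Hence it is at most
$$2p\,N_\delta(v)^{p-1}\Big(\iint\av{w^p}|[\xi]|^p\,d\mu\Big)^{1/p}
=2p\,N_\delta(v)^{p-1}\Big(\int_{\R^n}w^pD^p_s\xi\,dx\Big)^{1/p}.$$

By \eqref{lower}, the third is at most
\[
2\Lambda\int_{\R^n}\xi^pw\big(1+(\cD_\delta v)^{1/p'}\big)dx\leq2\Lambda\big(\|\xi\|_{L^p}^{p-1}+N_\delta(v)^{p-1}\big)\|\xi w\|_{L^p}.\qedhere
\]
\end{proof}

\section{Viscosity solutions are weak solutions}

In this section $u$ and $f$ are as in Theorem \ref{ViscToWeak}.

\subsection{Infimal convolution}
Fix $q:=2p'$, and for $j\in\mathbb N$ let
$$u_j(x):=\min_{y\in\R^n}\big(u(y)+j|x-y|^q\big).$$
The minimum is attained because $u$ is bounded and lower semicontinuous; we denote by $x_j$ any minimizer. As an infimum of continuous functions, $u_j$ is Borel measurable. Moreover,
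$$\inf u\leq u(x_j)\leq u_j(x)\leq u(x),\qquad j|x_j-x|^q\leq\sup u-\inf u.$$
Thus $x_j\to x$ uniformly in $x$, and lower semicontinuity gives
\begin{equation}\label{conv}
u(x_j)\to u(x)\quad\text{and}\quad u_j(x)\to u(x)\qquad\text{for every }x\in\R^n.
\end{equation}
No other property of $u_j$ will be used.

With $C_0$ and $\kappa$ from Lemma \ref{ball}, choose $0<\delta_j\leq1/j$ so that $C_0j^p\delta_j^\kappa\leq1/j$. We abbreviate $\cL_j:=\cL_{\delta_j}$ and $\cD_j:=\cD_{\delta_j}$.

\begin{lemma}\label{pointwise}
Let $K\subset\Omega$ be compact. For all large $j$ and every $x\in K$ there is $\eta_j(x)\geq0$ such that
\begin{equation}\label{key}
\cL_ju_j(x)\geq f\big(x_j,u(x_j),\eta_j(x)\big)-\frac1j,\qquad |\eta_j(x)-\cD_ju_j(x)|\leq\frac1j .
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=x_j-x$. For large $j$, uniformly in $x\in K$, we have $|a|\leq1$ and $B_{\delta_j}(x_j)\subset\Omega$. Define
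$$\psi(y):=\begin{cases}u_j(x)-j|y-x|^q,&|y-x_j|<\delta_j,\\ u_j(y-a)-j|a|^q,&|y-x_j|\geq\delta_j.\end{cases}$$
Both expressions are at most $u(y)$ by the definition of $u_j$, and $\psi(x_j)=u(x_j)$. The function $\psi$ is bounded, and of class $C^2$ near $x_j$. Its gradient vanishes at $x_j$ only if $x_j=x$, and then \eqref{flat} holds with $\beta=q$. So $\psi$ is a test function for $u$ at $x_j$.

Its increments are
$$\psi(x_j)-\psi(x_j+z)=\begin{cases}j\,h_a(z),&|z|<\delta_j,\\ u_j(x)-u_j(x+z),&|z|\geq\delta_j.\end{cases}$$
By Lemma \ref{ball} and the choice of $\delta_j$,
$$\big|(-\Delta)^s_p\psi(x_j)-\cL_ju_j(x)\big|\leq\frac1j,\qquad\big|D^p_s\psi(x_j)-\cD_ju_j(x)\big|\leq\frac1j.$$
The viscosity inequality at $x_j$ now gives \eqref{key}, with $\eta_j(x):=D^p_s\psi(x_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{ViscToWeak}}
Fix $0\leq\varphi\in C_0^\infty(\Omega)$, and choose $\xi\in C_0^\infty(\Omega)$ with $0\leq\xi\leq1$ and $\xi=1$ on $S:=\supp\varphi$. We apply Lemma \ref{pointwise} with $K=\supp\xi$. For large $j$ the points $x_j$ stay in a fixed compact subset of $\Omega$. Hence \eqref{key} and \eqref{growth} give a constant $\Lambda$, independent of $j$, such that
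\begin{equation}\label{lowerj}
\cL_ju_j\geq-\Lambda\big(1+(\cD_ju_j)^{1/p'}\big)\quad\text{in }\supp\xi .
\end{equation}
So Proposition \ref{Caccioppoli} applies with $v=u_j$ and $\delta=\delta_j$.

\medskip
\noindent STEP 1: Convergence of the energies. Set
$$G_j(x,y):=\xi(x)^p\,|[u_j](x,y)|^p\,\chi_{\{|x-y|\geq\delta_j\}},\qquad G(x,y):=\xi(x)^p\,|[u](x,y)|^p.$$
By \eqref{conv}, $G_j\to G$ pointwise. Put $N_j:=N_{\delta_j}(u_j)=\|G_j\|_{L^1(\mu)}^{1/p}$ and $N:=\|G\|_{L^1(\mu)}^{1/p}$.

First take $V\equiv\sup u$ in \eqref{energy}. This gives $N_j^p\leq C(1+N_j^{p-1})$, so $(N_j)$ is bounded, and by Fatou's lemma
$$N\leq\liminf_{j\to\infty}N_j<\infty.$$
Since $\varphi$ is arbitrary, $D^p_su\in L^1_{loc}(\Omega)$. Therefore $u\in W^{s,p}_{loc}(\Omega)$ and, by \eqref{growth}, $f(\cdot,u,D^p_su)\in L^1_{loc}(\Omega)$.

Next take $V=u$ in \eqref{energy}. We have $N_{\delta_j}(u)\leq N$, and $\|u-u_j\|_\xi\to0$ by dominated convergence. Hence $N_j^{p-1}(N_j-N)\leq o(1)$, and so $N_j\to N$.

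For non-negative functions, pointwise convergence and convergence of the integrals imply convergence in $L^1$ (Scheff\'e's lemma). Thus $G_j\to G$ in $L^1(\mu)$. We pass to a subsequence with $\sum_j\|G_j-G\|_{L^1(\mu)}<\infty$. Along it,
$$G_j\leq H:=G+\sum_i|G_i-G|\in L^1(\mu).$$

\medskip
\noindent STEP 2: Passage to the limit. By \eqref{parts},
\begin{equation}\label{final}
\frac12\iint J([u_j])\,[\varphi]\,\chi_{\{|x-y|\geq\delta_j\}}\,d\mu=\int_S\varphi\,\cL_ju_j\,dx .
\end{equation}
Where $[\varphi](x,y)\neq0$ we have $\xi(x)=1$ or $\xi(y)=1$. By Young's inequality, the integrand on the left is therefore dominated by $H(x,y)+H(y,x)+|[\varphi]|^p\in L^1(\mu)$. So the left-hand side of \eqref{final} converges to that of \eqref{weak}.

For the right-hand side, let $g(x):=\int_{\R^n}H(x,y)|x-y|^{-n-sp}dy$, so that $g\in L^1(\R^n)$ and $\cD_ju_j\leq g$ in $S$. At each $x\in S$ with $g(x)<\infty$, dominated convergence gives $\cD_ju_j(x)\to D^p_su(x)<\infty$. Then \eqref{key}, \eqref{conv} and the continuity of $f$ yield
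$$\liminf_{j\to\infty}\cL_ju_j(x)\geq f\big(x,u(x),D^p_su(x)\big)\qquad\text{for a.e. }x\in S.$$
By \eqref{lowerj}, the functions $\cL_ju_j$ are bounded from below in $S$ by $-\Lambda(1+g^{1/p'})\in L^1(S)$. Fatou's lemma in \eqref{final} now gives \eqref{weak}. \qed

\section{Weak solutions are viscosity solutions}

We follow the contradiction argument of \cite{KKL,BM}. The difference is that we first replace the test function, near the contact point, by a radial one to which Lemma \ref{ball} applies.

\subsection{Proof of Theorem \ref{WeakToVisc}}
Suppose that a test function $\psi$ for $u$ at $x_0$ satisfies
\begin{equation}\label{contr}
(-\Delta)^s_p\psi(x_0)<f\big(x_0,\psi(x_0),D^p_s\psi(x_0)\big).
\end{equation}
We claim that there is a function $P(y)=c-A|y-x_1|^q$, with $A>0$, $|x_1-x_0|\leq\frac12$ and $q$ as in Lemma \ref{ball}, such that $P(x_0)=\psi(x_0)$ and $P<\psi$ in a punctured neighborhood of $x_0$.

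If $\nabla\psi(x_0)=0$, take $q=2$ when $p>\frac2{2-s}$, and $q=\beta$ from \eqref{flat} otherwise. Then $|\psi(y)-\psi(x_0)|\leq C|y-x_0|^q$ near $x_0$, and it suffices to take $x_1=x_0$ and $A>C$.

If $b:=\nabla\psi(x_0)\neq0$, take $q=2p'$, $x_1=x_0+tb/|b|$ and $A=|b|/(qt^{q-1})$. Then $\nabla P(x_0)=b$ and $D^2P(x_0)\leq-(|b|/t)I$, so any small $t>0$ works. This proves the claim.

For $0<r<\frac12$ and $0\leq\theta\leq1$, let $v_\theta:=P+\theta$ in $B_r(x_0)$ and $v_\theta:=\psi$ elsewhere. By Lemma \ref{ball}, as $r\to0$,
$$(-\Delta)^s_pv_0(x_0)=\cL_r\psi(x_0)+O(r^\kappa),\qquad D^p_sv_0(x_0)=\cD_r\psi(x_0)+O(r^\kappa).$$
We fix $r$ so small that \eqref{contr} holds with $v_0$ in place of $\psi$, and that $\psi-P$ is continuous and positive in $\overline{B_r(x_0)}\setminus\{x_0\}\subset\Omega$.

For each $\delta>0$, the functions $\cL_\delta v_\theta(x)$ and $\cD_\delta v_\theta(x)$ are continuous in $(x,\theta)\in B_{r/2}(x_0)\times[0,1]$. This follows from dominated convergence, since $D^p_s\psi(x_0)<\infty$. By Lemma \ref{ball} they converge uniformly as $\delta\to0$, so their limits $(-\Delta)^s_pv_\theta(x)$ and $D^p_sv_\theta(x)$ are continuous too. Hence there is a ball $B=B_\rho(x_0)$, with $\rho<r/2$, such that for all small $\theta$
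$$(-\Delta)^s_pv_\theta<f(x,v_\theta,D^p_sv_\theta)\quad\text{in }B.$$
Letting $\delta\to0$ in \eqref{parts} shows that $v_\theta$ is a weak subsolution in $B$.

Finally, $\psi-P$ has a positive minimum on $\overline{B_r(x_0)}\setminus B$. So for small $\theta>0$ we have $v_\theta\leq\psi\leq u$ outside $B$. By (CPP) and continuity, $v_\theta\leq u$ in $B$. This is impossible, because $v_\theta(x_0)=u(x_0)+\theta$. \qed

\end{document}
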